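\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A quantum piston of finite stroke generates a prescribed number of vortex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a sufficiently short and steep pulse of the interactions in one half of a trapped Bose-Einstein condensate creates exactly $N$ singly quantized vortex rings, with $N$ and the radii set by the pulse area. In the Thomas-Fermi limit the $N$ quanta of circulation stay apart for arbitrarily many healing times. Asymptotic arguments extend the counting rule to steps of finite width and give the critical interaction ratio $2.093$ for a piston that is left on.
\end{abstract}

\maketitle

\emph{Introduction.-} In Bose-Einstein condensates (BECs) both the trap and the atomic interactions can be changed at will, which has made them a favourite setting for the study of solitons, shock waves and quantized vortices. Among these excitations the vortex ring is one of the hardest to make to order. Rings have been seen as decay products of dark solitons \cite{Anderson} and as parts of hybrid soliton-vortex structures \cite{hybrid}.

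Berloff and P\'erez-Garc\'{\i}a \cite{BP} proposed a nonlinear quantum piston, in which the coupling is raised from $g_1$ to $g_2$ in half of the cloud and left there. They estimated, and found numerically, that rings appear for $g_2/g_1\gtrsim2$. Later simulations gave rings at $g_2/g_1=2.1$ and one-dimensional soliton trains above $2.2$ \cite{PBP}. Other proposals copy a phase singularity from a shaped light field \cite{RD} or force the flow over a barrier \cite{barrier}. The most complete control so far is that of Iori \emph{et al.} \cite{Iori}, who select the radius, number and emission rate with a moving laser sheet. In these flow-driven schemes the outcome is established by simulation. The available theorems describe rings that are present from the start \cite{JS}, or construct special initial data with a prescribed vortex history \cite{EP}. To our knowledge none gives the number of rings that a specified action produces from the ground state. Here we obtain such a counting law for the piston, for every $N$, from the three-dimensional Gross-Pitaevskii equation.

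\emph{Physical idea.-} A classical piston delivers a definite circulation because its stroke comes to an end \cite{Glezer}. We therefore switch the quantum piston off after a short time $T$. The atoms at $z<0$ are left with a phase lag $\theta=(g_2-g_1)T\rho_0$, where $\rho_0$ is the initial density.

This is a form of phase imprinting \cite{imprint} in which the cloud is its own mask. Although the piston is flat, $\theta$ falls from its maximum on the axis to zero outside the cloud. The two halves then interfere destructively on the closed curves where $\theta$ is an odd multiple of $\pi$, much as light does behind the edge of a glass wedge \cite{wedge}. Each of these curves becomes a vortex ring.

\emph{Mathematical model.-} With $\hbar$ and the atomic mass set to one, the condensate obeys
\begin{equation}\label{model}
i\psi_t=H\psi+g|\psi|^2\psi,\qquad H=-\tfrac12\Delta+V,\qquad V=\tfrac12(\lambda_x^2x^2+\lambda_y^2y^2+\lambda_z^2z^2),
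\end{equation}
with $\lambda_x,\lambda_y,\lambda_z>0$ and
\begin{equation}\label{g}
g=\begin{cases}g_1+(g_2-g_1)\chi(z/w),&-T<t<0,\\ g_1,&t>0,\end{cases}\qquad g_2>g_1\ge0.
\end{equation}
The profile $\chi$ decreases from $1$ to $0$, $\chi'$ is a Schwartz function, and $w$ is the width of the step. At $t=-T$ the cloud is in the ground state $\psi_0=\sqrt{\rho_0}$, with $(H+g_1\rho_0)\psi_0=\mu\psi_0$. This is a positive Schwartz function, even in each coordinate. We hold the stroke $G$ fixed and write
\begin{equation}
G=(g_2-g_1)T,\qquad\theta(x,y)=G\rho_0(x,y,0),\qquad\Theta=\theta(0,0).
\end{equation}

The density decreases strictly away from the $z$ axis. Indeed $f=\partial_x\psi_0$ vanishes at $x=0$ and solves $(H-\mu+3g_1\rho_0)f=-\lambda_x^2x\psi_0$, where the operator is nonnegative. Testing with the positive part of $f$ on $x>0$ gives $f\le0$ there. An interior zero would be a maximum, which the equation forbids. The same holds for $y$. Hence, for $(2n-1)\pi<\Theta$, the sets
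\begin{equation}
\mathcal C_n=\{z=0,\ \theta=(2n-1)\pi\},\qquad n=1,2,\dots,
\end{equation}
are nested smooth closed curves on which $\partial_r\theta<0$, with $r=\sqrt{x^2+y^2}$.

We use the spaces $\Sigma^k$, $k$ even, with norm $\|(1+H)^{k/2}f\|_{L^2}$. This norm is equivalent to $\|f\|_{H^k}+\|V^{k/2}f\|_{L^2}$, uniformly for bounded trap frequencies, so Moser's inequality gives
\begin{equation}\label{tame}
\big\||f|^2f\big\|_{\Sigma^k}\le C\|f\|_{L^\infty}^2\|f\|_{\Sigma^k}.
\end{equation}
For $t>0$, Eq.~(\ref{model}) is globally well posed in every $\Sigma^k$, $k\ge2$ \cite{Carles}. During the stroke, with $\sigma=1+t/T$, it reads $i\psi_\sigma=TH\psi+(Tg_1+G\chi)|\psi|^2\psi$. The function $\psi_0e^{-i\sigma G\chi\rho_0}$ solves this up to $O(T)$ in the algebra $\Sigma^4$, on which $e^{-i\sigma TH}$ is unitary. By Gronwall's inequality,
\begin{equation}\label{kick}
\psi(0)\to\psi_w=\psi_0\,e^{-iG\rho_0\chi(z/w)}\quad\text{in }\Sigma^4\text{ as }T\to0.
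\end{equation}
The solutions therefore converge in $C^1$, uniformly on bounded time intervals. Note that $\psi_w$ has no zeros, so any ring is created by the subsequent flow.

\emph{Analytical estimates.-} The two derivations in this section are asymptotic and are not used in the proofs. They concern a Thomas-Fermi cloud at times long compared with $1/\mu$ but before transverse motion sets in, when each line parallel to the axis evolves independently.

Consider first a piston that is left on, with $s=g_2/g_1$. The estimate of Ref.~\cite{BP} takes the momentum flux to be continuous at the step, but the step exerts a force. A steady flow of amplitude $A$, velocity $u$, current $J=A^2u$ and chemical potential $\mu'$ satisfies
\begin{equation}
\tfrac12A''=\big[J^2/(2A^4)+g(z)A^2-\mu'\big]A,
\end{equation}
so the quantities to be matched are $J$ and $u^2/2+gA^2$. The constant subsonic solutions $A_2<A_1$ of the two sides are a subsolution and a supersolution of this equation. A steady transition between them therefore exists for any width $w$.

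Measure densities and speeds in units of their local values before the quench, taking the sound speed as the unit of speed. Let $u_{1,2}$ and $c_{1,2}$ be the flow and sound speeds on the right and left of the step. Assuming the usual rarefaction wave on the left and dispersive shock on the right \cite{El}, we have $u_2+2c_2=2\sqrt s$ and $u_1-2c_1=-2$. In terms of the Mach number $\beta=u_2/c_2$ the matching gives
\begin{equation}
J=\frac{8\beta\sqrt s}{(2+\beta)^3}=2c_1^2(c_1-1),\qquad
\mu'=\frac{2s(2+\beta^2)}{(2+\beta)^2}=c_1^2+2(c_1-1)^2.
\end{equation}
The ratio $J^2/\mu'$ does not contain $s$, and its two expressions increase with $\beta\le1$ and with $c_1\ge1$. Hence $c_1$, and then $s$, increase with $\beta$. The flow chokes at $\beta=1$, where
\begin{equation}\label{sc}
243\,c_1^4(c_1-1)^2=8(3c_1^2-4c_1+2),\qquad c_1\simeq1.1594,\qquad s_c\simeq2.093.
\end{equation}
This value is independent of the density and of $w$. It is close to the numerical onsets quoted above, and it accounts for the insensitivity to smoothing reported in Ref.~\cite{PBP}. It does not fix the number of rings.

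Now let the stroke end, and put $c=\sqrt{g_1\rho_0}$ and $\phi=-\theta\chi(z/w)$. Each line resolves into sound and dark solitons. The solitons have minimum density $\nu^2/g_1$, where $\nu$ runs over the eigenvalues of \cite{ZS}
\begin{equation}
if_1'-\tfrac12\phi'f_1+cf_2=\nu f_1,\qquad -if_2'-\tfrac12\phi'f_2+cf_1=\nu f_2.
\end{equation}
A node survives on the lines where $\nu=0$. There $f_\pm=f_1\pm if_2$ satisfy $f_\pm'=\pm cf_\pm-\frac i2\phi'f_\mp$, which is the focusing Zakharov-Shabat problem. For $\chi(X)=\frac2\pi\arctan e^{-X}$ its potential is $(\theta/2\pi w)\,\mathrm{sech}(z/w)$, whose bound states are exactly $cw=\theta/2\pi-n+\frac12>0$, $n\ge1$ \cite{SY}. We thus expect the rings where
\begin{equation}\label{width}
G\rho_0=(2n-1)\pi+2\pi w\sqrt{g_1\rho_0}.
\end{equation}
As $w\to0$ these are the curves $\mathcal C_n$.

\emph{Results.-} For narrow steps the counting rule can be proved, for any cloud and without axial symmetry.

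\textbf{Theorem 1.} \emph{Let $N\ge0$ be an integer and suppose that}
\begin{equation}\label{count}
|\Theta-2\pi N|<\pi.
\end{equation}
\emph{Let $\delta>0$, and let $B$ be any closed ball about the origin with $\mathcal C_1,\dots,\mathcal C_N$ in its interior. There are $K,t_*>0$ such that the following holds for $Kw^2\le t\le t_*$ and $T<T_0(w)$. The zeros of $\psi(t)$ in $B$ form exactly $N$ disjoint smooth closed curves around the axis. The $n$th lies within $\delta$ of $\mathcal C_n$. Each carries one quantum of circulation, and all have the same sense.}

The ball may be as large as we wish and serves only to exclude the far tails of the cloud. For an axisymmetric Thomas-Fermi profile of radius $R$ the curves $\mathcal C_n$ have radii
\begin{equation}
r_n=R\sqrt{1-(2n-1)\pi/\Theta}.
\end{equation}
A stroke aimed at $\Theta=2\pi N$ tolerates any relative error below $1/(2N)$.

\emph{Proof.} We show that the solution with data $\psi_w$ has the stated zeros and that they are nondegenerate. This is stable under small $C^1$ perturbations, so Eq.~(\ref{kick}) then gives the theorem. The difficulty is that the energy of $\psi_w$ diverges as $w\to0$, and we need bounds that do not involve it.

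Let $\mathcal H$ be the space $\Sigma^4$ in the variables $(x,y)$. It is an algebra embedded in $C^1$, and the transverse propagator $e^{-itH_\perp}$ is unitary on it. Write $\|f\|_p$ for the norm of $L^p(\mathbb R_z;\mathcal H)$, and put $Df=(f,f_z,zf)$ and $S(t)=e^{-itH}$. For $0<\lambda_zt\le1$ define
\begin{equation}
\tau=\frac{\tan\lambda_zt}{\lambda_z},\qquad\zeta=\frac{z}{\sqrt\tau\cos\lambda_zt},\qquad F(\zeta)=\frac1{\sqrt{2\pi i}}\int_{-\infty}^\zeta e^{iX^2/2}dX.
\end{equation}
The Fresnel function $F$, familiar from diffraction in time \cite{Moshinsky}, is bounded and has limits $0$ and $1$ at $\mp\infty$. Completing the square in the oscillator kernel and integrating by parts gives
\begin{equation}\label{Mehler}
S(t)f=\frac{\alpha}{\sqrt\tau}\,e^{-itH_\perp}\!\int F'\Big(\zeta-\frac{z'}{\sqrt\tau}\Big)f(z')\,dz'
=\alpha\,e^{-itH_\perp}\!\int F\Big(\zeta-\frac{z'}{\sqrt\tau}\Big)f_z(z')\,dz',
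\end{equation}
where $\alpha=(\cos\lambda_zt)^{-1/2}e^{-i\lambda_z^2\tau z^2/2}$. Commuting $\partial_z$ or $z$ through $S(t)$ produces a linear combination of the two with bounded coefficients. Hence
\begin{equation}\label{disp}
\|Sf\|_2=\|f\|_2,\qquad\|Sf\|_\infty\le C\min\big(\|f_z\|_1,\,t^{-1/2}\|f\|_1\big),\qquad\|DSf\|_\infty\le Ct^{-1/2}\|Df\|_1.
\end{equation}

First we bound the nonlinear part
\[
\eta=\psi-S(t)\psi_w=-ig_1\int_0^tS(t-t')|\psi|^2\psi\,dt'.
\]
Let $Y(t)$ be the supremum of $\|\psi\|_2+\|\psi\|_\infty+\sqrt{t'}\|D\psi\|_\infty$ over $t'\le t$. We have $\||\psi|^2\psi\|_p\le CY^3$ for $p=1,2$, and $\|D(|\psi|^2\psi)\|_1\le C\|\psi\|_2^2\|D\psi\|_\infty$. Since $\int_0^t[t'(t-t')]^{-1/2}dt'=\pi$, Eq.~(\ref{disp}) yields
\begin{equation}\label{eta}
\|\eta\|_2+\|\eta\|_\infty+\sqrt t\,\|D\eta\|_\infty\le C\sqrt t\,Y^3.
\end{equation}
The norms $\|\psi_w\|_2$ and $\|D\psi_w\|_1$ are bounded uniformly in $w\le1$, so $Y\le C_0+C\sqrt t\,Y^3$. By continuity $Y\le2C_0$ up to a time independent of $w$. Thus $\eta$ and $\partial_\zeta\eta$ are $O(\sqrt t)$ in $\mathcal H$.

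Next we evaluate the linear part. Below, $o(1)$ refers to the limit $t+w^2/t\to0$, in $\mathcal H$ and uniformly for bounded $z$. Split $\partial_z\psi_w=p+q$, with $p=-iG\rho_0w^{-1}\chi'(z/w)\psi_w$. The concentrated term satisfies
\[
\|z^kp\|_1=O(w^k)\quad(k=0,1,2),\qquad\int p\,dz=j+O(w),\qquad j=\psi_0(x,y,0)(1-e^{-i\theta}).
\]
As $F'$ is bounded, $p$ contributes $jF(\zeta)+O(w/\sqrt t)$ to the last integral in Eq.~(\ref{Mehler}). The other term satisfies $\|q(z)\|_{\mathcal H}\le C/(1+z^2)$ and $\|q_z\|_1\le C$. In its contribution we may therefore replace $F$ by the unit step, with error $o(1)$. By dominated convergence the primitive of $q$ tends uniformly to the continuous function $h$ that equals $\psi_0e^{-iG\rho_0}$ for $z\le0$ and $\psi_0-j$ for $z\ge0$. Finally $\alpha\to1$, and $e^{-itH_\perp}\to1$ uniformly on compact subsets of $\mathcal H$. Together with Eq.~(\ref{eta}) this gives
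\begin{equation}\label{outer}
\psi=h(z)+jF(\zeta)+o(1).
\end{equation}
For $|\zeta|\le1$ we also have $\partial_\zeta\psi=jF'(\zeta)+o(1)$. To see this, differentiate the last member of Eq.~(\ref{Mehler}). The derivative of $\alpha$ is $o(1)$. The $q$ term is $O(\sqrt t)\|q_z\|_1$ after an integration by parts. For the $p$ term use $|F'(\zeta-X)-F'(\zeta)|\le C(|X|+X^2)$.

It remains to locate the zeros. By Eq.~(\ref{outer}), $|\psi|\ge\psi_0-|j|\,|F(\zeta)-1_{\zeta>0}|-o(1)$. So there are no zeros in $B$ with $|\zeta|\ge\zeta_0$, for some fixed $\zeta_0$. For $|\zeta|\le\zeta_0$ we have $z\to0$, and $\psi$ converges uniformly to
\begin{equation}\label{inner}
\psi_0(x,y,0)\,e^{-i\theta/2}\Big[\cos\frac\theta2+i\,(2F(\zeta)-1)\sin\frac\theta2\Big].
\end{equation}
The convergence is $C^1$ in $(x,y,\zeta)$ for $|\zeta|\le1$. The imaginary part of the bracket is
\[
\frac{\sin(\theta/2)}{\sqrt\pi}\int_0^\zeta\Big(\cos\frac{X^2}2+\sin\frac{X^2}2\Big)dX,
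\]
and both Fresnel integrals have the sign of $\zeta$. Where $\sin(\theta/2)=0$ the bracket is $\pm1$. It therefore vanishes only for $\zeta=0$ and $\cos(\theta/2)=0$, which by Eq.~(\ref{count}) means on $\mathcal C_1,\dots,\mathcal C_N$. Near $\mathcal C_n$ it equals, to first order,
\[
\pm\Big[-\tfrac12\big(\theta-(2n-1)\pi\big)+\frac{1+i}{\sqrt\pi}\,\zeta\Big].
\]
Since $\partial_r\theta<0$, the Jacobian with respect to $(r,\zeta)$ is nonzero and has the same sign for all $n$. By the implicit function theorem, $\psi$ has exactly one zero near each $\mathcal C_n$ in every meridional half-plane. This zero is nondegenerate, has the same index for all $n$, and depends smoothly on the azimuth. Uniform convergence excludes any other zero. Taking $t_*$ small and $K$ large completes the proof. $\square$

In Theorem 1 the interactions have not yet had time to act on the rings. The next result covers the nonlinear stage for large clouds. We use healing units, $\mu=g_1=1$, and write $\lambda_i=\epsilon\Lambda_i$ with $\Lambda_i$ fixed. The Thomas-Fermi limit is $\epsilon\to0$, and in it $\Theta\to G$.

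\textbf{Theorem 2.} \emph{Let $N\ge1$, $2\pi N<G<(2N+1)\pi$, and $a_n=2\pi n/G$ for $1\le n\le N$. Given any $t_f>0$ there is $K$ such that, for each sufficiently small $w$, one can choose $Z>0$ and $a_0\in(0,\pi/G)$ with the following property. If $\epsilon$, and then $T$, are small enough, for $Kw^2\le t\le t_f$ the wave function has no zeros on the boundaries of the $N$ solid tori}
\[
\mathcal T_n=\{a_{n-1}\le\rho_0\le a_n,\ |z|\le Z\}\supset\mathcal C_n.
\]
\emph{Every meridional section of each torus is encircled by exactly one quantum of circulation, always in the same sense.}

Thus during this time the $N$ quanta cannot merge, collapse on the axis or leave the cloud.

\emph{Proof.} As before we may start from $\psi_w$, and we remove the factor $e^{-it}$ from $\psi$. For $0\le a\le1$ let $U(z,t;a)$ solve
\begin{equation}\label{line}
iU_t=-\tfrac12U_{zz}+a(|U|^2-1)U,\qquad U|_{t=0}=e^{-iGa\chi(z/w)}.
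\end{equation}
For $a=0$ we have $U=1$. For $a>0$ this defocusing problem is globally well posed in $U|_{t=0}+H^1$ \cite{Gallo}, and higher regularity persists. The difference $U-U|_{t=0}$ solves a semilinear equation in $H^k$ whose coefficients are smooth in $a$. It is therefore a smooth $H^k$-valued function of $(t,a)\in[0,t_f]\times[0,1]$, for every $k$.

We first show that the lines $a=a_n$, $n\ge1$, act as walls. On them $v=U-1$ starts from a fixed Schwartz function of $z/w$. Thus $\|v(0)\|_{L^1}$ and $\|v(0)\|_{L^2}^2$ are $O(w)$, and $\|\hat v(0)\|_{L^1}=O(1)$. The equation is
\[
iv_t=-\tfrac12v_{zz}+a(v+\bar v)+Q,\qquad Q=a(v^2+2|v|^2+|v|^2v).
\]
With $E=\kappa^2/2+a$ and $\Omega=\sqrt{E^2-a^2}$, its linear propagator $P(t)$ acts at wave number $\kappa$ as
\[
\widehat{Pv}=\Big(\cos\Omega t-iE\frac{\sin\Omega t}\Omega\Big)\hat v-ia\frac{\sin\Omega t}\Omega\,\widehat{\bar v}.
\]
For $t\le t_f$ the two multipliers differ from $e^{-iEt}$ and $0$ by $O(1/(1+\kappa^2))$. Hence $P$ is bounded on $L^2$, and $\|Pv\|_{L^\infty}\le C\min(\|\hat v\|_{L^1},t^{-1/2}\|v\|_{L^1})$. In particular $|Pv(0)|\le C_1$, uniformly in $w$. As long as $|v|\le C_1+1$, Gronwall's inequality gives $\|v\|_{L^2}^2\le Cw$. Then $\|Q\|_{L^1}\le Cw$, and Duhamel's formula gives $|v-Pv(0)|\le Cw$. For small $w$ the bound on $|v|$ therefore persists up to $t_f$, and
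\begin{equation}\label{wall}
|U(z,t;a_n)-1|\le Cw/\sqrt t\le\tfrac12\qquad(Kw^2\le t\le t_f)
\end{equation}
with $K$ independent of $w$.

Now fix $w$, and choose $a_0$ so small that $|U(z,t;a_0)-1|\le\frac12$. By compactness in $H^1$ there is $Z$ such that, for all $a$ and $t\le t_f$, $U$ is within $\frac12$ of $1$ at $z=Z$ and within $\frac12$ of $e^{-iGa}$ at $z=-Z$. So $|U|\ge\frac12$ on the boundary of the rectangle $[-Z,Z]\times[a_{n-1},a_n]$. Along the side $z=-Z$ the function $e^{-iGa}$ makes one full turn (up to the small angle $Ga_0$ if $n=1$), while on the other sides $\mathrm{Re}\,U>0$. Hence $U$ winds exactly once.

To return to three dimensions we prove that, uniformly in space and for $t\le t_f$,
\begin{equation}\label{reduce}
\rho_0=d+O(\epsilon^{2/3}),\qquad\psi-\psi_0\,U(z,t;\rho_0)\to0\quad\text{as }\epsilon\to0,
\end{equation}
where $d=\max(1-V,0)$. The first relation gives $\rho_0(0,0,z)>a_N$ for $|z|\le Z$, so $(z,\rho_0)$ maps each meridional section of $\mathcal T_n$ one-to-one onto the rectangle. The second then shows that $\psi$ has the same winding as $U$, which is the theorem.

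The ground state obeys $\rho_0=1-V+\Delta\psi_0/(2\psi_0)$, and so $\rho_0\le1$. Take a ball of radius $\ell=\epsilon^{-1/3}$ about any point $\mathbf x_0$. On it $d$ varies by $O(\epsilon^{2/3})$. Let $\varphi$ be its first Dirichlet eigenfunction, with $\varphi(\mathbf x_0)=\max\varphi=1$. At a minimum $\mathbf x_1$ of $\psi_0/\varphi$ we have $\Delta\psi_0/\psi_0\ge-\pi^2/\ell^2$. At a maximum $\mathbf x_2$ of $\psi_0\varphi$ we have $\Delta\psi_0/\psi_0\le\varphi\Delta(1/\varphi)\le C/(\ell\varphi)^2$. Therefore
\[
d(\mathbf x_1)-C\ell^{-2}\le\rho_0(\mathbf x_1)\le\rho_0(\mathbf x_0)\le(\varphi^2\rho_0)(\mathbf x_2)\le d(\mathbf x_2)+C\ell^{-2},
\]
which is the first relation.

From $\int(V-1)\rho_0\le0$ and $\rho_0\le1$ we get $\|\psi_0\|_{L^2}\le C\epsilon^{-3/2}$. The identity $(1+H)\psi_0=2\psi_0-\psi_0^3$ and Eq.~(\ref{tame}) extend this bound to every $\Sigma^k$. On unit balls $\psi_0$ is within $O(\epsilon^{1/3})$ of a constant. Interpolating between these two bounds with $k$ large gives $|\nabla\psi_0|+|\nabla^2\psi_0|\le C\epsilon^{1/4}$. Put $W=U(z,t;\rho_0)$. Then $\psi_0W$ equals $\psi_w$ at $t=0$ and solves the equation with residual
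\[
\nabla\psi_0\cdot\nabla W+\tfrac12\psi_0(\Delta W-U_{zz})=O(\epsilon^{1/4}),
\]
because every term contains a derivative of $\psi_0$. By Moser's composition estimate, $\|\psi_0W\|_{\Sigma^{24}}\le C\epsilon^{-3/2}$.

Now let $\eta=\psi-\psi_0W$. As long as $|\eta|\le1$, Eq.~(\ref{tame}) and Gronwall's inequality give $\|\psi\|_{\Sigma^{24}}\le C\epsilon^{-3/2}$. Introduce the weight $m=\exp(-\sqrt{1+|\mathbf x-\mathbf x_0|^2/L^2})$ with $L=\epsilon^{-1/12}$, for which $|\nabla m|\le m/L$. The weighted mass balance for $\eta$ gives
\[
\frac d{dt}\|m\eta\|_{L^2}\le C\|m\eta\|_{L^2}+L^{-1}\|\nabla(m\eta)\|_{L^2}+CL^{3/2}\epsilon^{1/4}.
\]
By Plancherel's theorem the middle term is at most $\|m\eta\|_{L^2}+L^{-24}\|m\eta\|_{H^{24}}\le\|m\eta\|_{L^2}+C\epsilon^{1/2}$. Hence $\|m\eta\|_{L^2}\le C\epsilon^{1/8}$, and the Gagliardo-Nirenberg inequality yields
\[
|\eta(\mathbf x_0)|\le C\|m\eta\|_{L^2}^{15/16}\|m\eta\|_{H^{24}}^{1/16}\le C\epsilon^{3/128}.
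\]
The constant does not depend on $\mathbf x_0$. For small $\epsilon$ the condition $|\eta|\le1$ thus persists up to $t_f$, and Eq.~(\ref{reduce}) follows. $\square$

\emph{Conclusions.-} Ending the stroke of the quantum piston turns its threshold into a counting law. The first ring appears at $\Theta=\pi$, and each further $2\pi$ adds one ring at a known position. Only a planar change of the scattering length is needed.

The theorems require a large ratio $g_2/g_1$ and a step narrower than the healing length, and we have not computed their constants. For wider steps we have only the asymptotic rule (\ref{width}). The two theorems also take their limits in different orders. The first counts the vortex lines at early times in any given cloud. The second fixes the net circulation in each torus over many healing times in a large cloud, and does not exclude extra pairs of opposite sign. The snake instability of the depleted sheet between the rings may create such pairs at later times, and the motion over a full trap period remains to be studied.

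\end{document}
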